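\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{A Short Proof That the Greedy Tree Has the Most Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Zhang, Gray and Wang proved that the greedy tree is the only tree with
the largest number of subtrees for its degree sequence, and that this number
increases strictly under majorization. This paper gives a short, self-contained
proof of both statements. The vertices are ranked by the number of subtrees
containing them, and one exchange inequality shows that, in an extremal tree, a
breadth-first search visits them in order of rank. The same argument shows that
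the greedy tree minimizes the Wiener index.
\end{abstract}

\section{Introduction}

Throughout, $T$ is a finite tree with $n\ge 2$ vertices. We write $d(v)$ for the
degree of a vertex $v$, and call $v$ a \emph{leaf} if $d(v)=1$. The path from
$u$ to $v$ is $P(u,v)$, and its length is $\mathrm{dist}(u,v)$. Once a root is
chosen, every other vertex has a \emph{parent}, its neighbor on the path to the
root, and is a \emph{child} of that parent. A \emph{subtree} is a nonempty
connected subgraph. The tree $T$ has $\varphi(T)$ subtrees, of which $f_T(v)$
contain the vertex $v$.

The extremal values of $\varphi$ were studied for binary trees by Sz\'ekely and
Wang \cite{SW05,SW07}, and for trees of given maximum degree by Kirk and Wang
\cite{KW}. Zhang, Zhang, Gray and Wang \cite{ZZGW} then showed that, for each
degree sequence, $\varphi$ is maximized by the greedy tree alone. This tree was
already known to minimize the Wiener index \cite{Wang,ZXXP}.

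The proof in \cite{ZZGW} uses a chain of lemmas, with many cases, to put the
components along every leaf-to-leaf path in an interlacing order. In \cite{Alg}
the same authors sort these paths by a switching algorithm with three phases.
Andriantiana, Wagner and Wang \cite{AWW} work level by level and obtain the
finer result that the greedy tree has the most subtrees of each order, which is
not treated here.

The shortest earlier proof that we know is due to Andriantiana, Razanajatovo
Misanantenaina and Wagner \cite{ARW}. They derive an exchange property of
extremal trees from a rearrangement inequality. An induction on height turns it
into the \emph{semi-regular} property, which concerns the orders of branches.
They finish by quoting the theorem that semi-regular trees are greedy
\cite{SWW}. This suggests the following question.

\begin{problem}
Can the greedy structure be read off directly from one exchange inequality,
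without an intermediate structure theory?
\end{problem}

We show that it can. The proof consists of two short lemmas and one induction,
and it quotes no earlier result. It needs no sorting of paths, rearrangement
inequality or semi-regularity, and no information about where $f_T$ attains its
maximum.

Several ingredients are borrowed. The count in Lemma~\ref{exchange} is that of
Kirk and Wang \cite{KW}, also used in \cite{ZZGW,ARW}. For the move of a single
branch, the hypothesis $f_T(u)\ge f_T(v)$ appears in the proof of the
majorization theorem in \cite{ZZGW}, and our proof of Theorem~\ref{major}
follows that one. The plan of a breadth-first search guided by a function on the
vertices comes from the work of B{\i}y{\i}ko\u{g}lu and Leydold \cite{BL} on the
spectral radius, where the function is the Perron vector; see also \cite{Zhang}.
What we add is that the single comparison $f_T(u)\ge f_T(v)$, made in the whole
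tree, controls every exchange of branches between $u$ and $v$, and that in an
extremal tree it passes from parents to children.

Section 2 defines the greedy tree and states the two theorems. Section 3
contains the two lemmas, and Section 4 deduces the theorems from them. Section 5
recovers the extremal trees of some other classes, as well as the theorem on the
Wiener index.

\section{Preliminaries}

By a \emph{degree sequence} we mean the nonincreasing sequence
$\pi=(d_0,\dots,d_{n-1})$ of the degrees of some tree. The trees with this
sequence form the class $\mathcal T_\pi$.

A \emph{breadth-first listing} $v_0,\dots,v_{n-1}$ of a tree starts with a root
$v_0$ and, for $k=0,1,\dots$ in turn, appends the children of $v_k$ in some
order. Thus parents precede their children, and the children of $v_j$ precede
those of $v_k$ whenever $j<k$.

\begin{definition}\label{greedy}
The \emph{greedy tree} $T_\pi^*$ is the tree that has a breadth-first listing
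with $d(v_k)=d_k$ for all $k$.
\end{definition}

This is the BFS-tree of \cite{ZZGW}. The condition determines every edge: the
children of $v_0$ are $v_1,\dots,v_{d_0}$, those of $v_1$ are the next $d_1-1$
vertices, and so on. Hence $T_\pi^*$ is unique up to isomorphism. For instance,
if $\pi=(3,3,2,1,1,1,1)$, then $v_0$ has children $v_1,v_2,v_3$, the vertex
$v_1$ has children $v_4,v_5$, and $v_2$ has the child $v_6$.

For degree sequences $\pi=(d_0,\dots,d_{n-1})$ and $\pi'=(d'_0,\dots,d'_{n-1})$,
put $s_k=\sum_{l=0}^k(d'_l-d_l)$. Both sequences have sum $2n-2$, so
$s_{n-1}=0$. We say that $\pi'$ \emph{majorizes} $\pi$, and write
$\pi\triangleleft\pi'$, if $s_k\ge0$ for all $k$. The following standard fact is
needed only for Theorem~\ref{major}.

\begin{proposition}\label{step}
If $\pi\triangleleft\pi'$ and $\pi\ne\pi'$, then there are $i<j$ with $d_j\ge2$
such that raising $d_i$ by one and lowering $d_j$ by one gives a nonincreasing
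sequence $\sigma\triangleleft\pi'$.
\end{proposition}

\begin{proof}
Let $i$ be the first index with $s_i>0$, and $j$ the first index after $i$ with
$s_j=0$. Then $d_i<d'_i$ and $d_j>d'_j\ge1$. If $i>0$, then
$d_{i-1}=d'_{i-1}\ge d'_i>d_i$. If $j<n-1$, then $s_{j+1}\ge0$ gives
$d_{j+1}\le d'_{j+1}\le d'_j<d_j$. So $\sigma$ is nonincreasing. The change
lowers the positive integers $s_i,\dots,s_{j-1}$ by one and keeps the other
$s_k$, so $\sigma\triangleleft\pi'$.
\end{proof}

We shall prove the two main theorems of \cite{ZZGW}.

\begin{theorem}\label{main}
Let $\pi$ be a degree sequence. Every $T\in\mathcal T_\pi$ satisfies
$\varphi(T)\le\varphi(T_\pi^*)$, with equality if and only if $T\cong T_\pi^*$.
\end{theorem}

\begin{theorem}\label{major}
If $\pi$ and $\pi'$ are distinct degree sequences and $\pi\triangleleft\pi'$,
then $\varphi(T_\pi^*)<\varphi(T_{\pi'}^*)$.
\end{theorem}

\section{Two Observations}

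Let $u$ and $v$ be distinct vertices of $T$. Choose a set $A$ of neighbors of
$u$ and a set $B$ of neighbors of $v$, both disjoint from $P(u,v)$ and possibly
empty. Let $X$ be the subtree formed by $u$ and the components of $T-u$ that
meet $A$. Let $Y$ be formed in the same way from $v$ and $B$. Then $T$ consists
of a tree $W$ containing $P(u,v)$, with $X$ attached at $u$ and $Y$ attached at
$v$.

To \emph{exchange} $A$ and $B$ is to attach $X$ at $v$ and $Y$ at $u$ instead.
That is, each edge $ux$ with $x\in A$ becomes $vx$, and each edge $vy$ with
$y\in B$ becomes $uy$. Call the resulting tree $T'$, and put
\[
a=f_X(u),\qquad b=f_Y(v).
\]
Note that $a=1<b$ if $A$ is empty and $B$ is not.

\begin{lemma}\label{exchange}
If $f_T(u)\ge f_T(v)$ and $a<b$, then $\varphi(T')>\varphi(T)$.
\end{lemma}

\begin{proof}
Among the subtrees of $W$, let $p$ contain $u$ but not $v$, let $q$ contain $v$
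but not $u$, and let $r$ contain both. Let $s$ be the number of subtrees of the
forest $T-\{u,v\}=T'-\{u,v\}$. According to which of $u,v$ they contain, the
subtrees of $T$ and $T'$ are counted as follows:
\[
\begin{array}{c|cccc}
 & u\text{ only} & v\text{ only} & \text{both} & \text{neither}\\ \hline
T  & pa & qb & rab & s\\
T' & pb & qa & rab & s
\end{array}
\]
The hypothesis $f_T(u)\ge f_T(v)$ says that $pa\ge qb$. Since $b>a$ and $q\ge1$,
this forces $p>q$. Hence $\varphi(T')-\varphi(T)=(p-q)(b-a)>0$.
\end{proof}

Call $T$ \emph{optimal} if no tree with the same degree sequence has more
subtrees.

\begin{lemma}\label{order}
Let $T$ be optimal and write $f=f_T$. If $u\ne v$ and $f(u)\ge f(v)$, then
\begin{itemize}
\item[\rm(i)] $d(u)\ge d(v)$;
\item[\rm(ii)] $f(x)\ge f(y)$ whenever $x$ is a neighbor of $u$, $y$ is a
neighbor of $v$, and neither lies on $P(u,v)$.
\end{itemize}
\end{lemma}

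\begin{proof}
(i) Suppose that $d(u)<d(v)$. Take $A=\emptyset$, and let $B$ consist of
$d(v)-d(u)$ of the $d(v)-1$ neighbors of $v$ outside $P(u,v)$. The exchange
swaps the degrees of $u$ and $v$, so it keeps the degree sequence. By
Lemma~\ref{exchange} it increases $\varphi$, a contradiction.

(ii) Take $A=\{x\}$ and $B=\{y\}$. This exchange keeps all degrees, so $a\ge b$
by Lemma~\ref{exchange}. A subtree of $T$ containing $u$ meets $X$ in one of $a$
ways, chosen independently of its remaining part, and all these ways except
$\{u\}$ include $x$. So $(1-1/a)f(u)$ subtrees contain both $u$ and $x$.
Deleting $u$ from those $a-1$ subtrees of $X$ gives exactly the subtrees of $T$
that contain $x$ but not $u$. The same count applies to $v$ and $y$, and
therefore
\[
f(x)=a-1+\Bigl(1-\frac1a\Bigr)f(u)\ \ge\ b-1+\Bigl(1-\frac1b\Bigr)f(v)=f(y).
\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{major}}

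\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be any optimal tree in the finite class $\mathcal T_\pi$, and write
$f=f_T$. We must show that $T\cong T_\pi^*$. Root $T$ at a vertex $v_0$ where
$f$ is largest. Take a breadth-first listing in which the children of each
vertex appear in nonincreasing order of $f$, with ties broken arbitrarily. We
claim that
\begin{equation}\label{chain}
f(v_0)\ge f(v_1)\ge\cdots\ge f(v_{n-1}).
\end{equation}

The first inequality holds by the choice of $v_0$. Suppose that
$f(v_0)\ge\cdots\ge f(v_k)$, where $1\le k\le n-2$. Let $x=v_k$ and $y=v_{k+1}$
have parents $u$ and $v$, respectively. If $u=v$, then $f(x)\ge f(y)$ by
construction. Otherwise $u$ precedes $v$, which precedes $y$, and so
$f(u)\ge f(v)$. The vertices $v_0,\dots,v_k$ induce a tree $H$ that contains $u$
and $v$, omits $y$, and has $x$ as a leaf.

If $v$ were equal to $x$, then all children of $v_0,\dots,v_{k-1}$ would precede
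$y$ and hence lie in $H$. A leaf $w\ne x$ of $H$ would then be a leaf of $T$,
with $f(w)\ge f(x)$ and $d(w)=1<d(x)$, contrary to Lemma~\ref{order}(i). Thus
$x$ is neither $u$ nor $v$, and the path $P(u,v)$, which lies in $H$, avoids
both $y$ and the leaf $x$. Lemma~\ref{order}(ii) gives $f(x)\ge f(y)$, and
(\ref{chain}) follows by induction.

By (\ref{chain}) and Lemma~\ref{order}(i), the degrees are nonincreasing along
the listing. Hence $d(v_k)=d_k$ for all $k$, which is Definition~\ref{greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{major}]
Take $i$, $j$ and $\sigma$ from Proposition~\ref{step}, and list the optimal
tree $T=T_\pi^*$ as above. Then $f_T(v_i)\ge f_T(v_j)$ by (\ref{chain}). Since
$d_j\ge2$, the vertex $v_j$ has a neighbor $y$ outside $P(v_i,v_j)$. Exchanging
$A=\emptyset$ at $v_i$ with $B=\{y\}$ at $v_j$ gives a tree
$T'\in\mathcal T_\sigma$. By Lemma~\ref{exchange} and Theorem~\ref{main},
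\[
\varphi(T_\pi^*)<\varphi(T')\le\varphi(T_\sigma^*).
\]
If $\sigma\ne\pi'$, repeat with $\sigma$ in place of $\pi$. There are finitely
many degree sequences of length $n$, and none recurs because $\varphi$
increases. So the process ends at $\pi'$.
\end{proof}

\section{Applications}

Suppose that a class of trees of order $n$ contains $T_\pi^*$, and that $\pi$
majorizes the degree sequence of each member. By Theorems~\ref{main} and
\ref{major}, $T_\pi^*$ is then the only member with the most subtrees. As in
\cite{ZZGW}, this settles several familiar classes.

\begin{corollary}[\cite{KW}]
Let $2\le\Delta\le n-1$ and $n-2=m(\Delta-1)+r$ with $0\le r<\Delta-1$. Let
$\pi=(\Delta,\dots,\Delta,r+1,1,\dots,1)$, with $m$ entries $\Delta$. Then
$T_\pi^*$ alone has the most subtrees among trees of order $n$ and maximum
degree $\Delta$.
\end{corollary}

\begin{proof}
Each such tree satisfies $\sum_{l<k}(d_l-1)\le\min\{k(\Delta-1),\,n-2\}$ for all
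$k$, and $\pi$ attains all these bounds.
\end{proof}

For $2\le s\le n-1$, let $S_{n,s}$ be the greedy tree of
$(s,2,\dots,2,1,\dots,1)$, which has $n$ entries, $s$ of them equal to $1$. It
consists of $s$ paths with a common end, whose lengths differ by at most one.

\begin{corollary}[\cite{ZZGW}]
Among trees of order $n\ge3$ with at most $s$ leaves, $S_{n,s}$ alone has the
most subtrees. The same is true of $S_{n,\alpha}$ among those with independence
number $\alpha$, and of $S_{n,n-\beta}$ among those with matching number
$\beta$, whenever these classes are nonempty.
\end{corollary}

\begin{proof}
In a tree with at most $s$ leaves, each of $d_1,\dots,d_{n-1}$ is at least the
corresponding degree of $S_{n,s}$. The totals agree, so the sequence of
$S_{n,s}$ majorizes that of the tree.

A tree with independence number $\alpha$ has at most $\alpha$ leaves, and
$\alpha\ge n/2$. The paths of $S_{n,\alpha}$ therefore have length one or two,
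and at least one has length one. So $S_{n,\alpha}$ has $\alpha$ leaves and a
matching of size $n-\alpha$, and its independence number is $\alpha$. Finally,
$\alpha+\beta=n$ in every tree, by K\"onig's theorem.
\end{proof}

The proof of Theorem~\ref{main} uses only that $f$ is a real function on the
vertices with properties (i) and (ii) of Lemma~\ref{order}. This explains why
the same tree is extremal for the \emph{Wiener index} $\omega(T)$, the sum of
the distances over all unordered pairs of vertices.

\begin{corollary}[\cite{Wang,ZXXP}]
The tree $T_\pi^*$ alone minimizes $\omega$ in $\mathcal T_\pi$.
\end{corollary}

\begin{proof}
Put $D_T(v)=\sum_{z\in V(T)}\mathrm{dist}(v,z)$. For an exchange as in
Section 3, now let $a=|V(X)|-1$, $b=|V(Y)|-1$ and $\delta=D_W(u)-D_W(v)$. Only
distances between $W$ and the moved vertices change, so
$\omega(T')-\omega(T)=(b-a)\delta$. Also
\[
D_T(u)-D_T(v)=\delta+(b-a)\,\mathrm{dist}(u,v).
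\]
Hence $D_T(u)\le D_T(v)$ and $a<b$ imply $\delta<0$ and $\omega(T')<\omega(T)$.

Let $T$ minimize $\omega$ in $\mathcal T_\pi$, put $f=-D_T$, and suppose that
$f(u)\ge f(v)$. The first exchange in the proof of Lemma~\ref{order} gives (i),
and the second gives $a\ge b$. Then
$f(x)=f(u)+2a-n\ge f(v)+2b-n=f(y)$, which is (ii). The proof of
Theorem~\ref{main} now yields $T\cong T_\pi^*$.
\end{proof}

\end{document}
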